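\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ct}{\tilde{C}^{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Elementary $L_p$-theory]{On an elementary approach to $L_{p}$-theory
for integro-differential equations with scalable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorems of Mikulevi\v{c}ius and
Phonsom on $L_p$-solvability of elliptic and parabolic equations with scalable
L\'evy operators. An $L_2$-inequality between two L\'evy operators is shown to
persist in $L_p$, $1<p<\infty$, by a fixed point decomposition and an
absorption argument. Neither density estimates nor the theory of singular
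integrals is used. The hypotheses are weakened, and the constants do not depend
on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\sigma\in(0,2)$ and put $\R_0^d=\R^d\setminus\{0\}$. As in \cite{mp}, a
nonnegative measure $\pi$ on $\R_0^d$ is said to belong to
$\mathfrak{A}^\sigma$ if it integrates $|y|^2\wedge1$, if $\sigma$ is the
infimum of the exponents $\alpha$ for which
$\int_{|y|\le1}|y|^\alpha d\pi<\infty$, and if
\[
\int_{|y|>1}|y|\,d\pi<\infty\ \ (\sigma>1),\qquad
\int_{R<|y|\le R'}y\,d\pi=0,\ \ 0<R<R'<\infty\ \ (\sigma=1).
\]
Such a measure determines an operator and its symbol,
\begin{align*}
L^\pi v(x)&=\int[v(x+y)-v(x)-\chi_\sigma(y)\,y\cdot\nabla v(x)]\,\pi(dy),\\
\psi^\pi(\xi)&=\int[e^{i\xi\cdot y}-1-i\chi_\sigma(y)\,\xi\cdot y]\,\pi(dy),
\end{align*}
where $\chi_\sigma(y)$ equals $0$, $1_{\{|y|\le1\}}$ or $1$ according as
$\sigma<1$, $\sigma=1$ or $\sigma>1$. We are concerned with the Cauchy problem,
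for $\lambda\ge0$,
\begin{equation}\label{par}
\partial_tu=L^\pi u-\lambda u+f\ \text{ in }E=[0,T]\times\R^d,\qquad
u(0,\cdot)=0,
\end{equation}
and with the elliptic equation, for $\lambda>0$,
\begin{equation}\label{ell}
\lambda u-L^\pi u=f\ \text{ in }\R^d.
\end{equation}
Mikulevi\v{c}ius and Phonsom \cite{mp} proved that if $\pi$ and a reference
measure $\pi_0$ satisfy a common scaling assumption, then both problems are
uniquely solvable for $f\in L_p$, $1<p<\infty$, and
\begin{equation}\label{est}
|L^{\pi_0}u|_{L_p}\le C|f|_{L_p}.
\end{equation}
Their proof estimates the transition densities and their derivatives, verifies
H\"ormander's condition, and develops the Calder\'on--Zygmund theory for a
family of cylinders adapted to the scaling.

The purpose of this note is to prove the same theorems without these steps.
The scaling is needed only to get \eqref{est} for $p=2$. The passage to other
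$p$ is valid for arbitrary L\'evy operators (Proposition \ref{comp}), and goes
as follows. Let $A=-L^{\pi_0}$, and let $B=\lambda-L^\pi$ or
$B=\partial_t+\lambda-L^\pi$. The operator $\eps A(\eps A+B)^{-1}$ has norm
$O(\eps)$ in $L_2$. By positivity alone it is of weak type $(1,1)$, uniformly
for small $\eps$. Hence its norm in $L_p$, $1<p<2$, is at most $1/2$ when
$\eps$ is small, that is,
\[
|\eps Av|_{L_p}\le\tfrac12|\eps Av+Bv|_{L_p}.
\]
This gives $|Av|_{L_p}\le\eps^{-1}|Bv|_{L_p}$. We carry out the argument for
bounded approximations of $A$ and $B$. Apart from basic real and functional
analysis, the only fact quoted is the existence of a L\'evy process with a
given symbol.

For operators of stable type, \eqref{est} was obtained in \cite{dk} from
H\"older and sharp function estimates, and in \cite{xz} from an
$L_\infty$-$BMO$ estimate. More general radial profiles were considered in
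\cite{kk}. In \cite{dr}, a level set argument and maximal functions are used to
treat very singular measures with the scaling of order $\sigma$; those measures
may depend on time, a case not discussed here. In \cite{bb}, martingale
inequalities give $L_p$-bounds for quotients of symmetric symbols when the
measure in the numerator is dominated by the one in the denominator.

The closest work in method is that of Ba\~nuelos, Hormozi and Volberg
\cite{bhv}. They replace the Calder\'on--Zygmund decomposition by one going
back to Br\'ezis and Strauss \cite{bs}; see their introduction for earlier uses
of this idea. They prove that $A(A+B)^{-1}$ is of weak type $(1,1)$ for strongly
commuting self-adjoint sub-Markov generators \cite[Theorem 1.3]{bhv}, and give a
criterion that needs no symmetry \cite[Theorem 3.4]{bhv}. Lemma \ref{dec} and
Step 2 of Lemma \ref{avg} below are their argument, specialized to bounded
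operators. The decomposition then becomes the filling scheme of \cite{co}, also
known as the divisible sandpile \cite{lp}. In $A(A+B)^{-1}$, as in \cite{bb},
the numerator is a part of the denominator, whereas in \eqref{est} the measures
$\pi_0$ and $\pi$ may be mutually singular. What is added here is the small
parameter and the absorption, which bridge this gap, together with the reduction
to bounded operators by the Yosida approximation.

Section 2 contains the statements and an example. The comparison of L\'evy
operators is established in Section 3, and Section 4 deduces the theorems
from it.

\section{Notation and Main Results}

Functions on which the operators act are real valued, and $|\Gamma|$ is the
Lebesgue measure of a set $\Gamma$. We put
$\hat v(\xi)=\int e^{-i\xi\cdot x}v(x)dx$ and
$|v|_{2,p}=\sum_{|\gamma|\le2}|D^\gamma v|_{L_p}$. By $\Ct(\R^n)$ we mean the
smooth functions that lie in $L_1\cap L_\infty$ together with all their
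derivatives. The letter $C_p$ stands for constants depending on $p$ only.

For $\pi\in\mathfrak{A}^\sigma$ and $1<p<\infty$, the spaces $H_p^\pi(\R^d)$ and
$\mathcal{H}_p^\pi(E)$ are the completions of $C_0^\infty(\R^d)$ and
$C_0^\infty(E)$ in the norm $|v|_{L_p}+|L^\pi v|_{L_p}$, taken over $\R^d$ and
$E$ respectively. They are subspaces of $L_p$: the operator $L^\pi$ is closable,
since on test functions it has the adjoint $L^{\pi^*}$, where
$\pi^*(\Gamma)=\pi(-\Gamma)$. Sums of products $\eta(t)v(x)$ of test functions
are dense in $L_p(0,T;H_p^\pi(\R^d))$, so this space coincides with
$\mathcal{H}_p^\pi(E)$. As in \cite{mp}, \eqref{ell} is an equality in
$L_p(\R^d)$, and \eqref{par} means that in $L_p(\R^d)$, for almost every $t$,
\begin{equation}\label{int}
u(t)=\int_0^t[L^\pi u(s)-\lambda u(s)+f(s)]\,ds.
\end{equation}

Given any function $\kappa:(0,\infty)\to(0,\infty)$, let
$\tilde\pi_R(\Gamma)=\kappa(R)\pi(R\Gamma)$, $R>0$.

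\medskip
\noindent\textbf{Assumption B}$(\kappa)$. \emph{There are $c_1,N>0$ and
exponents $\alpha_1,\alpha_2$ such that for all $R>0$ and all unit vectors
$\omega\in\R^d$,}
\begin{gather}
\int_{|y|\le1}|\omega\cdot y|^2\,\tilde\pi_R(dy)\ge c_1,\label{low}\\
\int_{|y|\le1}|y|^{\alpha_1}\tilde\pi_R(dy)
+\int_{|y|>1}|y|^{\alpha_2}\tilde\pi_R(dy)\le N.\label{up}
\end{gather}
\emph{The pair $(\alpha_1,\alpha_2)$ lies in $(0,1]^2$ if $\sigma<1$, in
$(1,2]\times[0,1)$ if $\sigma=1$, and in $(1,2]^2$ if $\sigma>1$.}
\medskip

For the elliptic equation we prove the following.

\begin{theorem}\label{t1}
Let $1<p<\infty$, and let $\pi,\pi_0\in\mathfrak{A}^\sigma$ both satisfy
\textbf{B}$(\kappa)$ with the same $\kappa$, $c_1$ and $N$. Then
$H_p^\pi(\R^d)=H_p^{\pi_0}(\R^d)$, with equivalent norms. For $\lambda>0$ and
$f\in L_p(\R^d)$, equation \eqref{ell} has exactly one solution
$u\in H_p^{\pi_0}(\R^d)$, and
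\[
|L^{\pi_0}u|_{L_p(\R^d)}\le C_p\frac{N}{c_1}|f|_{L_p(\R^d)},\qquad
|u|_{L_p(\R^d)}\le\frac1\lambda|f|_{L_p(\R^d)}.
\]
\end{theorem}

Its parabolic counterpart is

\begin{theorem}\label{t2}
Let $p,\pi,\pi_0$ be as in Theorem \ref{t1}. For $\lambda\ge0$ and
$f\in L_p(E)$, problem \eqref{par} has exactly one solution
$u\in\mathcal{H}_p^{\pi_0}(E)$, and
\[
|L^{\pi_0}u|_{L_p(E)}\le C_p\frac{N}{c_1}|f|_{L_p(E)},\qquad
|u|_{L_p(E)}\le\Big(\frac1\lambda\wedge T\Big)|f|_{L_p(E)}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{mp}, because Assumption
\textbf{D}$(\kappa,l)$ of that paper implies \textbf{B}$(\kappa)$ with the same
$c_1$ and $N$. Indeed, \textbf{D}$(\kappa,l)$(ii) is \eqref{up}. Condition
\textbf{D}$(\kappa,l)$(i) requires $\tilde\pi_R\ge\mu^0$ for all $R$, where
$\mu^0$ is a measure on the unit ball subject to Assumption \textbf{A}$_0$
there. One clause of \textbf{A}$_0$ is
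$\int_{|y|\le1}|\omega\cdot y|^2d\mu^0\ge c_1$, and this gives \eqref{low}. The
other clauses of \textbf{A}$_0$, the scaling factor $l$ and condition
\textbf{D}$(\kappa,l)$(iii) are not needed.
\end{remark}

\subsection{Example}
Let $\kappa(R)=R^\sigma$ and consider the measure, taken from \cite{dr},
\[
\pi=\sum_{j=1}^d\sum_{k\in\mathbf{Z}}2^{-k\sigma}
(\delta_{2^ke_j}+\delta_{-2^ke_j}).
\]
Since $\tilde\pi_{2R}=\tilde\pi_R$, it is enough to check
\textbf{B}$(\kappa)$ for $1\le R<2$. The atoms at $\pm e_j/R$ give \eqref{low}
with $c_1=1/2$, and \eqref{up} is a bound for two geometric series when
$\alpha_2<\sigma<\alpha_1$. So the theorems apply, for instance with
$\pi_0(dy)=|y|^{-d-\sigma}dy$. Assumption \textbf{D}$(\kappa,l)$ fails here,
because $\tilde\pi_1$ and $\tilde\pi_{\sqrt2}$ are mutually singular.

\section{Auxiliary results}

By an \emph{averaging operator} on $\R^n$ we mean
$Wv(x)=\int v(x+y)\mu(dy)$, where $\mu$ is a finite nonnegative measure. Its
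\emph{mass} is $m(W)=\mu(\R^n)$. Such an operator preserves positivity, has norm
at most $m(W)$ in every $L_p$, and satisfies $\int Wv=m(W)\int v$ for
$v\in L_1$. If $c>m(W)$, then $cI-W$ is invertible in every $L_p$, and its
inverse $\sum_{k\ge0}c^{-k-1}W^k$ is again an averaging operator.

\subsection{A decomposition in $L_1$}

\begin{lemma}\label{dec}
Let $W$ be an averaging operator, $c>m(W)$, $h>0$ and $0\le f\in L_1$. There are
nonnegative $u,g\in L_1$ such that $f=(cI-W)u+g$ and
\[
|\{u>0\}|\le\frac{|f|_{L_1}}{h},\qquad |g|_{L_2}^2\le h|f|_{L_1},\qquad
Wu\le h\ \text{ a.e. on }\{u=0\}.
\]
\end{lemma}

\begin{proof}
The map $u\mapsto c^{-1}(Wu+f-h)^+$ sends $L_1$ into itself and has Lipschitz
constant at most $m(W)/c<1$. Let $u\ge0$ be its fixed point, and put
$g=(Wu+f)\wedge h$. Then $cu+g=Wu+f$, which is the decomposition. Integrating
it, we get $\int g\le\int f$. The first two bounds follow, since $g=h$ on
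$\{u>0\}$ and $0\le g\le h$. Finally, $Wu+f\le h$ where $u=0$.
\end{proof}

\subsection{$L_p$ estimates for averaging operators}

The next lemma is the heart of the proof.

\begin{lemma}\label{avg}
Let $A=I-P$ and $B=I-Q$, where $P,Q$ are averaging operators on $\R^n$ with
$m(P)\le1$ and $m(Q)<1$. If $|Av|_{L_2}\le2|Bv|_{L_2}$ for all $v\in L_2$, then
for $1<p<\infty$,
\[
|Av|_{L_p}\le C_p|Bv|_{L_p},\qquad v\in L_p.
\]
\end{lemma}

\begin{proof}
Let $0<\eps\le1/4$ and $W=\eps P+Q$. Since $m(W)<1+\eps$, we may define
\[
S=\eps A+B=(1+\eps)I-W,\qquad M=\eps AS^{-1}.
\]

1. \emph{$M$ is small in $L_2$.} We have
$|Sv|_{L_2}\ge|Bv|_{L_2}-\eps|Av|_{L_2}\ge\frac14|Av|_{L_2}$. Therefore
\begin{equation}\label{l2}
|Mf|_{L_2}\le4\eps|f|_{L_2}\le|f|_{L_2},\qquad f\in L_2.
\end{equation}

2. \emph{$M$ is of weak type $(1,1)$.} Given $0\le f\in L_1$ and $h>0$, write
$f=Su+g$ by Lemma \ref{dec}. Then $Mf=\eps Au+Mg$. On the set $\{u=0\}$,
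\[
|\eps Au|=\eps Pu\le Wu\le h.
\]
Hence, by Chebyshev's inequality and \eqref{l2},
\begin{equation}\label{weak}
|\{|Mf|>2h\}|\le|\{u>0\}|+h^{-2}|g|_{L_2}^2\le\frac2h|f|_{L_1}.
\end{equation}

3. \emph{$M$ is small in $L_p$, $1<p<2$.} This is the usual argument of
Marcinkiewicz. Let $0\le f\in L_p$. Applying \eqref{weak} to
$f1_{\{\eps f>h\}}\in L_1$ and \eqref{l2} to $f1_{\{\eps f\le h\}}\in L_2$, we
find
\[
|\{|Mf|>3h\}|\le\frac2h\int_{\{\eps f>h\}}f\,dx
+\frac{16\eps^2}{h^2}\int_{\{\eps f\le h\}}f^2dx.
\]
Multiply by $p\,3^ph^{p-1}$ and integrate over $h>0$. By Fubini's theorem,
\[
|Mf|_{L_p}^p\le p\,3^p\Big(\frac{2\eps^{p-1}}{p-1}
+\frac{16\eps^p}{2-p}\Big)|f|_{L_p}^p.
\]
Fix $\eps=\eps(p)$ so small that the coefficient is at most $4^{-p}$. Treating
$f^+$ and $f^-$ separately, we get $|Mf|_{L_p}\le\frac12|f|_{L_p}$ for all
$f\in L_p$.

4. \emph{Absorption.} For $v\in L_p$, take $f=Sv$ in the last inequality:
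\[
\eps|Av|_{L_p}\le\tfrac12|\eps Av+Bv|_{L_p}
\le\tfrac\eps2|Av|_{L_p}+\tfrac12|Bv|_{L_p}.
\]
Thus $|Av|_{L_p}\le\eps^{-1}|Bv|_{L_p}$, and the lemma holds for $1<p\le2$.

5. \emph{Duality.} The operator $V=AB^{-1}$ is a difference of two averaging
operators. Its adjoint is therefore $JVJ$, where $Jv(x)=v(-x)$. So $V$ has the
same norm in $L_p$ as in $L_{p/(p-1)}$, which settles the case $p>2$.
\end{proof}

\subsection{Comparison of L\'evy operators}

A \emph{L\'evy operator} on $\R^n$ will be one of the form
\[
Lv(x)=\beta\cdot\nabla v(x)
+\int[v(x+y)-v(x)-1_{\{|y|\le1\}}y\cdot\nabla v(x)]\,\nu(dy),
\]
where $\beta\in\R^n$ and $\nu$ is a nonnegative measure on $\R^n_0$ that
integrates $|y|^2\wedge1$. Every $L^\pi$ with $\pi\in\mathfrak{A}^\sigma$ is of
this form. The symbol $\psi$ of $L$ is defined by
$Le^{i\xi\cdot x}=\psi(\xi)e^{i\xi\cdot x}$, and $\re\psi\le0$. By Taylor's
formula and Minkowski's inequality,
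\begin{equation}\label{sob}
|Lv|_{L_p}\le C(L)|v|_{2,p},\qquad v\in\Ct(\R^n),\quad1\le p\le\infty.
\end{equation}

There is a L\'evy process $Z_t$ with
$\mathbf{E}e^{i\xi\cdot Z_t}=e^{t\psi(\xi)}$
\cite[Theorem 8.1 and Corollary 11.6]{sa}. Put
\[
P_tv(x)=\mathbf{E}v(x+Z_t),\qquad
G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt,\quad\lambda>0.
\]
These are averaging operators of masses $1$ and $1/\lambda$. The semigroup $P_t$
is strongly continuous in $L_p$, $p<\infty$, because translations are and
$Z_t\to0$ in probability as $t\to0$. The operators $L$, $P_t$ and $G_\lambda$
commute with derivatives, preserve $\Ct(\R^n)$, and have the Fourier multipliers
$\psi$, $e^{t\psi}$ and $(\lambda-\psi)^{-1}$. In particular, for
$v\in\Ct(\R^n)$,
\begin{equation}\label{id}
(\lambda-L)G_\lambda v=G_\lambda(\lambda-L)v=v,\qquad
P_tv-v=\int_0^tP_sLv\,ds.
\end{equation}

\begin{proposition}\label{comp}
Let $L_0,L$ be L\'evy operators on $\R^n$ whose symbols satisfy
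$|\psi_0|\le K|\psi|$ for some $K>0$. Then for $1<p<\infty$ and $\lambda\ge0$,
\[
|L_0v|_{L_p}\le C_pK|(\lambda-L)v|_{L_p},\qquad v\in\Ct(\R^n).
\]
\end{proposition}

\begin{proof}
Replacing $L_0$ by $L_0/K$, we may assume $K=1$. We may also assume $\lambda>0$,
since the case $\lambda=0$ follows in the limit. Let $a=-\psi_0$ and
$b=\lambda-\psi$. Then $\re a\ge0$, $\re b>0$ and $|a|\le|b|$.

Let $P_t^0$ and $G_\rho^0$ be the semigroup and the resolvent of $L_0$. For
$\rho>0$, consider the averaging operators
\[
P=\rho G_\rho^0,\qquad Q=\rho G_{\rho+\lambda},
\]
of masses $1$ and $\rho/(\rho+\lambda)<1$. The multipliers of $I-P$ and $I-Q$
are $a/(\rho+a)$ and $b/(\rho+b)$, and their quotient satisfies
\[
\Big|\frac{a(\rho+b)}{b(\rho+a)}\Big|=\frac{|\rho a/b+a|}{|\rho+a|}
\le\frac{\rho+|a|}{|\rho+a|}\le2.
\]
By Plancherel's theorem, Lemma \ref{avg} applies. The same multipliers show that
$\rho(I-P)v=-PL_0v$ and $\rho(I-Q)v=Q(\lambda-L)v$. Hence
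\[
|PL_0v|_{L_p}\le C_p|Q(\lambda-L)v|_{L_p}\le C_p|(\lambda-L)v|_{L_p}.
\]
As $\rho\to\infty$, the function
$PL_0v=\int_0^\infty e^{-s}P^0_{s/\rho}L_0v\,ds$ tends to $L_0v$ in $L_p$.
\end{proof}

\subsection{Estimates of $\psi^\pi$}

The scaling assumption enters only through the following lemma, which is
\cite[Section 3.3]{mp} in abbreviated form.

\begin{lemma}\label{sym}
Let $\pi,\pi_0$ be as in Theorem \ref{t1} and $K=6N/c_1$. Then on $\R^d$,
\begin{equation}\label{K}
|\psi^{\pi_0}|\le K|\re\psi^\pi|,\qquad|\psi^\pi|\le K|\re\psi^{\pi_0}|.
\end{equation}
\end{lemma}

\begin{proof}
Both symbols vanish at the origin. For $\xi\ne0$, let $R=1/|\xi|$ and
$\omega=R\xi$. A change of variables gives
\[
\kappa(R)\psi^\pi(\xi)=\int[e^{i\omega\cdot y}-1
-i\chi_\sigma(y)\,\omega\cdot y]\,\tilde\pi_R(dy).
\]
If $\sigma=1$, we use here that $y$ has zero $\pi$-integral over annuli. For
$|y|\le1$, the modulus of the integrand is at most $|y|$ if $\sigma<1$ and at
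most $|y|^2$ if $\sigma\ge1$; in both cases it is at most $|y|^{\alpha_1}$. For
$|y|>1$, it is at most $2$ if $\sigma\le1$ and at most $2|y|$ if $\sigma>1$; in
both cases it is at most $2|y|^{\alpha_2}$. Also, $1-\cos s\ge s^2/3$ for
$|s|\le1$. Thus \eqref{low} and \eqref{up} give
\[
c_1/3\le\kappa(R)|\re\psi^\pi(\xi)|\le\kappa(R)|\psi^\pi(\xi)|\le2N.
\]
The same bounds hold for $\pi_0$, and \eqref{K} follows.
\end{proof}

\section{Proof of the main results}

Throughout this section $L=L^\pi$, $L_0=L^{\pi_0}$, $H=H_p^{\pi_0}(\R^d)$ and
$K=6N/c_1$. The symbols $Z_t$, $P_t$ and $G_\lambda$ refer to $L$. In both
problems we solve the equation for smooth $f$, apply Proposition \ref{comp}, and
pass to the limit.

\subsection{Continuity of $L^\pi$ and proof of Theorem \ref{t1}}

By \eqref{K} and Proposition \ref{comp} with $\lambda=0$, each of $|Lv|_{L_p}$
and $|L_0v|_{L_p}$ is at most $C_pK$ times the other for $v\in\Ct(\R^d)$. Hence
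$H_p^\pi(\R^d)=H$ with equivalent norms, and $L:H\to L_p$ is bounded. Any
$v\in\Ct(\R^d)$ is a limit of test functions in the norm $|\cdot|_{2,p}$. So, by
\eqref{sob}, $\Ct(\R^d)$ is a dense subspace of $H$.

For $f\in\Ct(\R^d)$, the function $u=G_\lambda f\in\Ct(\R^d)$ solves
\eqref{ell}, by \eqref{id}. Since $m(G_\lambda)=1/\lambda$, and by Proposition
\ref{comp},
\[
|u|_{L_p}\le\lambda^{-1}|f|_{L_p},\qquad|L_0u|_{L_p}\le C_pK|f|_{L_p}.
\]
Thus $G_\lambda$ extends to a bounded operator from $L_p$ to $H$, with the same
estimates. By density, the identities in \eqref{id} give
$(\lambda-L)G_\lambda=I$ on $L_p$ and $G_\lambda(\lambda-L)=I$ on $H$. The first
is existence and the second is uniqueness.\qed

\subsection{Proof of Theorem \ref{t2}}

\emph{Existence.} For $\lambda\ge0$ and $f\in L_p(E)$, put
\[
U_\lambda f(t)=\int_0^te^{-\lambda r}P_rf(t-r)\,dr,\qquad0\le t\le T.
\]
By Minkowski's inequality, the norm of $U_\lambda$ in $L_p(E)$ is at most
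$\int_0^Te^{-\lambda r}dr\le\lambda^{-1}\wedge T$.

Suppose first that $f\in C_0^\infty((0,T)\times\R^d)$ and $\lambda>0$. We regard
$L_0$ and $L-\partial_t$ as L\'evy operators on $\R^{1+d}$. Their symbols are
$\psi^{\pi_0}(\xi)$ and $\psi^\pi(\xi)-i\tau$, and by \eqref{K},
\[
|\psi^{\pi_0}(\xi)|\le K|\re\psi^\pi(\xi)|\le K|\psi^\pi(\xi)-i\tau|.
\]
The process associated with $L-\partial_t$ is $(-r,Z_r)$, $r\ge0$. Its resolvent
applied to $f$ is
\[
u(t,x)=\int_0^\infty e^{-\lambda r}\mathbf{E}f(t-r,x+Z_r)\,dr.
\]
This function belongs to $\Ct(\R^{1+d})$, satisfies
$(\partial_t+\lambda-L)u=f$, vanishes for $t\le0$, and equals $U_\lambda f$ on
$E$. So $U_\lambda f$ is a solution of \eqref{par} in $L_p(0,T;H)$, and
Proposition \ref{comp} with $n=1+d$ yields
\begin{equation}\label{mr}
|L_0U_\lambda f|_{L_p(E)}\le|L_0u|_{L_p(\R^{1+d})}\le C_pK|f|_{L_p(E)}.
\end{equation}
For $\lambda=0$ we have $U_0f=e^{t/T}U_{1/T}(e^{-t/T}f)$. Hence $U_0f$ solves
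\eqref{par} too, and satisfies the same estimate with $C_p$ multiplied by $e$.

The functions $f$ just considered are dense in $L_p(E)$. Therefore, for every
$\lambda\ge0$, the operator $U_\lambda$ is bounded from $L_p(E)$ to
$L_p(0,T;H)=\mathcal{H}_p^{\pi_0}(E)$ and satisfies the estimates of the
theorem. Since $L:H\to L_p$ is bounded, both sides of \eqref{int}, with
$u=U_\lambda f$, depend continuously on $f$ as elements of $L_p(E)$. So
\eqref{int} holds for all $f\in L_p(E)$.

\emph{Uniqueness.} Let $u\in L_p(0,T;H)$ satisfy \eqref{int} with $f=0$, and put
$w(t)=\int_0^tu(s)\,ds$. Then $w\in C([0,T];H)$, and \eqref{int} says that
$u=(L-\lambda)w$. Hence $w\in C^1([0,T];L_p)$ and $w'=(L-\lambda)w$. The last
identity in \eqref{id} extends by density to all $v\in H$, so
$\frac{d}{dt}P_tv=P_tLv$ in $L_p$ for such $v$. Consequently, for
$0<s<t\le T$,
\[
\frac{d}{ds}\big[e^{-\lambda(t-s)}P_{t-s}w(s)\big]
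=e^{-\lambda(t-s)}P_{t-s}\big[w'(s)-(L-\lambda)w(s)\big]=0.
\]
Thus $w(t)=e^{-\lambda t}P_tw(0)=0$ for all $t$, and $u=0$.\qed

\begin{remark}
This section used no property of $\pi,\pi_0\in\mathfrak{A}^\sigma$ other than
\eqref{K}. Both theorems therefore hold for any pair satisfying \eqref{K}, with
$K$ in place of $N/c_1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bb} R. Ba\~nuelos and K. Bogdan, L\'evy processes and Fourier
multipliers, J. Funct. Anal. 250 (2007), 197--213.

\bibitem{bhv} R. Ba\~nuelos, M. Hormozi and A. Volberg, The Br\'ezis--Strauss
decomposition and its applications, arXiv:2612.06870.

\bibitem{bs} H. Br\'ezis and W. A. Strauss, Semi-linear second-order elliptic
equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{co} R. V. Chacon and D. S. Ornstein, A general ergodic theorem,
Illinois J. Math. 4 (1960), 153--160.

\bibitem{dk} H. Dong and D. Kim, On $L_p$-estimates for a class of non-local
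elliptic equations, J. Funct. Anal. 262 (2012), 1166--1199.

\bibitem{dr} H. Dong and J. Ryu, $L_p$-estimates for nonlocal equations with
general L\'evy measures, arXiv:2512.24704.

\bibitem{kk} I. Kim and K.-H. Kim, An $L_p$-theory for a class of non-local
elliptic equations related to nonsymmetric measurable kernels, J. Math. Anal.
Appl. 434 (2016), 1302--1335.

\bibitem{lp} L. Levine and Y. Peres, Strong spherical asymptotics for
rotor-router aggregation and the divisible sandpile, Potential Anal. 30 (2009),
1--27.

\bibitem{mp} R. Mikulevi\v{c}ius and C. Phonsom, On $L^p$-theory for parabolic
and elliptic integro-differential equations with scalable operators in the whole
space, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017), 472--519. Statements
are cited from the version of May 2016, arXiv:1605.07086.

\bibitem{sa} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

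\bibitem{xz} X. Zhang, $L^p$-maximal regularity of nonlocal parabolic equations
and applications, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013),
573--614.

\end{thebibliography}

\end{document}
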